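\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\bn{\begin{enumerate}}
\def\en{\end{enumerate}}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lm}[thr]{Lemma}
\newtheorem{pr}[thr]{Proposition}

\begin{document}

\title[Negative curves of an almost complex structure]
{On the self-intersection of the pseudoholomorphic curves of a fixed almost complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed symplectic $4$-manifold with a smooth tamed almost complex structure $J$ that contains connected, embedded $J$-holomorphic curves of arbitrarily negative self-intersection. Hence the almost complex version of the Bounded Negativity Conjecture, posed as a question in \cite{Do}, is false.
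\end{abstract}

\maketitle

\section{Introduction and statement of the result}

One of the oldest open problems on algebraic surfaces is the Bounded Negativity Conjecture. It predicts that on each smooth complex projective surface the self-intersection of the irreducible curves is bounded from below; see \cite{B} for its history and for partial results. Pseudoholomorphic curves in dimension $4$ share with algebraic curves the adjunction formula and the positivity of intersections, so it is natural to ask whether the conjecture has anything to do with integrability.

Two versions of this question appear in the literature. Dorfmeister, Li and Wu ask in \cite{DLW} for a lower bound valid for all connected symplectic surfaces of a given symplectic $4$-manifold. There, each surface may be holomorphic for a different almost complex structure, and two of them may intersect negatively. The exact analogue of the conjecture is Question 2.3 of \cite{Do}: given \emph{one} smooth almost complex $4$-manifold $(X,J)$, is the self-intersection of its irreducible $J$-holomorphic curves bounded from below? For a generic $J$ the answer is positive, by a dimension count. For an arbitrary tamed $J$, Zhang \cite{Z} has shown that much of the algebraic picture survives, including the cone theorem and the description of the negative curves on the plane blown up at no more than nine points. We will show that bounded negativity does not survive.

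\begin{thr} \label{main}
There exist a closed symplectic $4$-manifold $(X,\omega)$ and a $C^{\infty}$ almost complex structure $J$ tamed by $\omega$ such that, for every $d \geq 2$, $X$ contains a closed, connected, embedded $J$-holomorphic curve of self-intersection $2-2^{d}$.
\end{thr}

The curves are in particular symplectic, but the point of the theorem is that a single $J$ works for all of them. They have negative index and they accumulate on one another, so each has to be created by a perturbation that is tiny in $C^{\infty}$ and that preserves the previous ones.

Our starting point is the device used by Vidussi in \cite{V} to connect the components of the canonical surfaces of \cite{FS}: the circle sum of a symplectic surface with a Lagrangian torus. The sum has the form $S^{1} \times \gamma$, and it is symplectic because the curve $\gamma$ is transverse to a fibration. We will take all the curves $\gamma$ to be orbits of one flow, so that all the sums are holomorphic for one $J$. Further turns around the Lagrangian torus do not change the self-intersection, and the more turns we allow, the smaller is the change of the flow needed to steer the surface. In this way we connect three kinds of pieces, for $m = 2^{d}$. The first is a punctured sphere with $m$ ends that wind $m$ times around an orbit; it contributes $2$ to the self-intersection. The second is an $m$-fold cover of a tree of pairs of pants, which merges these ends into a full twist on $m$ strands. The third consists of $m$ discs that cap the full twist and contribute $-1$ each. An automorphism of McMullen \cite{Mc} supplies new discs for every $d$.

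Several other ideas are borrowed. Successive small perturbations are used as in \cite{AK}. That small perturbations can have a prescribed large effect along slow orbits is the theme of \cite{T} and \cite{BGH}. Proposition \ref{gate} is the simplest case of parabolic implosion, see \cite{Dou}. Writing a full twist as $m$ roots placed side by side was suggested by the displacement trick of \cite{BIP}.

We stress that the method is confined to the smooth category, and leaves the conjecture for projective surfaces open. According to the recent preprint \cite{O}, which we do not use, every tamed structure on a closed $4$-manifold is compatible with some symplectic form; this would make our example almost K\"ahler.

{\bf Organization of the paper:} In Section \ref{sum} we build $X$ and an initial structure $J_{0}$, which will be modified only on a region $T^{2} \times S$, with $S$ a rectangle. In Section \ref{cyl} we show how to steer holomorphic cylinders in this region, and in Section \ref{sph} we produce the sphere and the discs. Section \ref{ind} assembles the pieces by induction.

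\section{The manifold $X$ as a sum along Lagrangian tori} \label{sum}

Let $S = [-3,3] \times [-1,1] \subset \C$, with coordinate $w = x+iy$, and let $W = T^{2} \times S$, where $T^{2}$ has coordinates $t \in \R/\Z$ and $\theta \in \R/2\pi\Z$. We view a function $V\colon W \to \C$ as a vector field tangent to $S$. It determines an almost complex structure $J_{V}$, equal to $i$ on $TS$ and such that $J_{V}(\partial_{t}+V) = \partial_{\theta}$. A (possibly multivalued) graph $w = w(t,\theta)$ is $J_{V}$-holomorphic exactly when
\begin{equation} \label{cr} w_{t} + i w_{\theta} = V(t,\theta,w). \end{equation}
Where $V$ does not depend on $\theta$, we call \emph{orbit} a trajectory of $\partial_{t}+V$ in $M = \R/\Z \times S$. The product of an orbit with the $\theta$-circle is a holomorphic \emph{cylinder}. We start with $V_{0} = \varphi_{0}(x)$, where $\varphi_{0}$ is smooth, vanishes on $[-1,1]$, is positive elsewhere and is constant for $|x| \geq 2$. A given product symplectic form tames $J_{V_{0}}$ if $\varphi_{0}$ is small.

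One summand of $X$ comes from the following surface.

\begin{pr} \label{mcm}
There exist a blowup $Y$ of $\P^{2}$ at ten points of a cuspidal cubic, with proper transform $G$, an automorphism $f$ of $Y$, a $(-1)$-curve $D$ and numbers $\mu > \lambda > 1$ with the following properties.
\bn
\item In a holomorphic chart $(z,v)$ containing $\{|z| \leq \mu, |v| \leq 1\}$ we have $G = \{z=0\}$, and $f(z,v) = (\mu z, v/\lambda)$ for $|z|,|v| \leq 1$.
\item $D$ contains a graph $v = g(z)$, $|z| \leq 1$, with $|g|<1$ and $g(0) \neq 0$.
\item There is a compact set $K \subset Y \setminus G$, with $f(K) \subset K$, whose interior contains the rest of $D$ and the set $\{1 \leq |z| \leq \mu, |v| \leq 1\}$.
\en
\end{pr}

\begin{proof}
By \cite[Sections 7 and 11]{Mc} (see also \cite[Theorem 3]{Di}) one can choose ten distinct smooth points of the cubic so that $Y$ has an automorphism $f$ that preserves $G$ and acts on its smooth part $\C$ by $s \mapsto s/\lambda$, where $\lambda>1$ is Lehmer's number. Let $o$ be the point $s=0$.

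The bundle ${\mathcal L} = {\mathcal O}_{G}(-G)$ has degree $1$. Its section $\sigma_{1}$, unique up to scale, vanishes at one smooth point, which is fixed and hence is $o$. The cusp is parametrized by $(s^{-2},s^{-3})$, so there $f$ multiplies a local equation of $G$ by a unit with value $\lambda^{6}$. Therefore $f^{*}\sigma_{1} = \lambda^{6}\sigma_{1}$. The section $\sigma_{2} = s^{-2}\sigma_{1}^{2}$ of ${\mathcal L}^{2}$ does not vanish at $o$, and $f^{*}\sigma_{2} = \lambda^{14}\sigma_{2}$.

By Grauert's criterion $G$ can be contracted, and $H^{1}(G,{\mathcal L}^{j}) = 0$ for $j \geq 1$. The theorem on formal functions (see \cite{BHPV}) then shows that each $\sigma_{j}$ is the leading term of a holomorphic function $\phi_{j}$ defined near $G$. The function $\varrho = |\phi_{1}| + |\phi_{2}|^{1/2}$ is comparable to the modulus of a local equation of $G$, and $\varrho \circ f^{-1} \leq \lambda^{-5}\varrho$ near $G$. Moreover
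\[ \lambda^{6}\phi_{1} \circ f^{-1} - \phi_{1} = O(\varrho^{2}), \qquad \lambda^{14}\phi_{2} \circ f^{-1} - \phi_{2} = O(\varrho^{3}). \]
As $6<10$ and $14<15$, the sequences $\lambda^{6k}\phi_{1} \circ f^{-k}$ and $\lambda^{14k}\phi_{2} \circ f^{-k}$ converge to eigenfunctions of $f$ with the same leading terms. Replace $\phi_{1},\phi_{2}$ with these limits. Then $z = \sqrt{\phi_{2}}$ and $v = \phi_{1}/z$ are coordinates at $o$ in which $f$ has the stated form, with $\mu = \lambda^{7}$.

For $D$ take the image, under a high power of $f$, of an exceptional curve that misses $o$. After rescaling $v$ and $z$ we get (1) and (2). Finally, let $K$ be the complement of a small neighborhood $\{\varrho<\epsilon\}$ of $G$.
\end{proof}

We now list four compact subsets of complex surfaces, which we call \emph{blocks}. Their boundary circles are divided into \emph{entrances} and \emph{exits}. Near each circle we specify a holomorphic function, to be identified with a power of $e^{t+i\theta}$ up to a positive constant; we write $\sim$ for this identification.
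\begin{itemize}
\item The \emph{cross} $(\Pi \times \{0\}) \cup (\{z_{0}\} \times \Phi) \subset \P^{1} \times \P^{1}$, with coordinates $(z,v)$. Here $\Pi$ is the complement of four small discs centered at $z_{1},...,z_{4}$, and $\Phi$ is the complement of two small discs centered at $v_{1},v_{2}$. The points $z_{0} \in \Pi$ and $0,\infty \in \Phi$ are interior. There are six entrances, with $z-z_{j} \sim e^{-(t+i\theta)}$ or $v-v_{j} \sim e^{-(t+i\theta)}$.
\item The \emph{pants} $P \times \{0\} \subset \C^{2}$, where $P = \{\frac12 \leq |z^{2}-1| \leq 2\}$. The two inner circles are exits, with $z^{2}-1 \sim e^{t+i\theta}$. The outer one is an entrance, with $\sqrt{z^{2}-1} \sim e^{t+i\theta}$.
\item The \emph{annulus} $A \times \{0\} \subset \C^{2}$, where $A = \{\frac12 \leq |z| \leq 2\}$. It has two exits, with $z^{\pm 1} \sim e^{t+i\theta}$.
\item The \emph{cap} $K \cup \{v=0, \rho_{0} \leq |z| \leq 1\} \subset Y$, with $\rho_{0}$ so small that the disc $\{v=0, |z| \leq \rho_{0}\}$ misses $K$. It has one exit, the circle $|z| = \rho_{0}$, with $z \sim e^{t+i\theta}$.
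\end{itemize}

\begin{pr} \label{manifold}
There exist a closed symplectic $4$-manifold $(X,\omega)$ and a tamed almost complex structure $J_{0}$ with the following properties.
\bn
\item $X$ contains $W$, and $J_{0} = J_{V_{0}}$ there.
\item Neighborhoods of the four blocks embed holomorphically and disjointly in $(X,J_{0})$.
\item The blocks meet $W$ exactly in the seven entrances, which are $\theta$-circles in $\{x=-3\}$, and in the five exits, which are $\theta$-circles in $\{x=3\}$. Near each circle the identification $\sim$ holds, and the coordinate normal to the block ($v$, or $z-z_{0}$) equals $w-\gamma(t)$, where $\gamma$ is the orbit through the circle.
\en
\end{pr}

\begin{proof}
We begin with the local model of a symplectic annulus $\{\eta=\tau=0\}$ that meets a Lagrangian torus $\{s=\eta=0\}$ along a circle. The symplectic form is $ds \wedge d\vartheta + d\eta \wedge d\tau$, with $\vartheta \in \R/2\pi\Z$ and $\tau \in \R/\Z$. Setting $t = \tau+s/\epsilon$ and $\theta = \vartheta-\eta/\epsilon$ we have
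\begin{equation} \label{lag} ds \wedge d\vartheta + d\eta \wedge d\tau + \epsilon\, d\tau \wedge d\vartheta = \epsilon\, dt \wedge d\theta + \epsilon^{-1} ds \wedge d\eta. \end{equation}
After this perturbation the torus is symplectic, it has a product neighborhood, and the annulus is the cylinder over the path $s = \epsilon t$, $\eta=0$. The signs of $(s,\vartheta)$ and of $(\eta,\tau)$ can be changed independently. Hence, as in \cite[Lemma 1.6]{Go}, for small $\epsilon$ the perturbation extends to a closed manifold containing several disjoint models, provided that some real cohomology class takes the values $\pm 1$ on the tori. We can also choose on which side of each circle $t$ increases.

Let $\Sigma$ be a closed surface containing disjoint copies of $\Pi$, $P$, $A$ with connected complement, and let $Z_{1} = \Sigma \times T^{2}$ with a product form. Choose a basis $a,b$ of loops on $T^{2}$ through a point $e$, and identify $\Phi$ with a neighborhood of $a$. The surfaces $(\Pi \cup P \cup A) \times \{e\}$ and $\{z_{0}\} \times \Phi$ are symplectic and have eleven boundary circles. We choose disjoint Lagrangian tori through these circles. For one circle $c$ of $\partial P$ we take $c \times b$. For every other circle $c$ of $\partial (\Pi \cup P \cup A)$ we take $c \times a$. For $\partial\Phi$ we take $c_{0} \times \partial\Phi$, where $c_{0} \subset \Pi$ is a boundary-parallel loop through $z_{0}$. Let $\xi_{1} \in H^{1}(\Sigma)$ have periods $(1,1,-1,-1)$, $(1,-1,0)$, $(1,-1)$ on $\partial\Pi$, $\partial P$, $\partial A$, with $0$ on the special circle, and let $\xi_{2}$ have period $1$ on that circle. Then $\xi_{1} \times a^{*} + \xi_{2} \times b^{*}$ takes the values $\pm 1$ on the eleven tori.

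Next, give $Y$ a K\"ahler form and smooth the cusp of $G$ inside a small ball, to get a symplectic torus $G'$ of square $-1$ disjoint from $K$. A nonseparating loop $\ell \subset G'$ through $o$ has a neighborhood in $Y$ which is a symplectic product of an annulus and a disc. We deform the disc $\{v=0\}$ near $o$, keeping it symplectic, so that near $o$ it is a fiber of this product \cite[Lemma 2.3]{Go}. The product of $\ell$ with a small circle in the fiber is a Lagrangian torus as in the model. Let $Z_{2}$ be the symplectic sum of $(Y,G')$ with a smooth cubic in the plane blown up at eight of its points, performed in a thinner neighborhood of $G'$. Our torus is a rim torus of this sum, and it is nonzero in the second real homology of the separating $3$-manifold. That group injects in $H_{2}(Z_{2},\R)$, because both sides have $b_{1}=0$. So (\ref{lag}) applies to $Z_{2}$ as well.

Perturb $Z_{1}$ and $Z_{2}$ with the same small $\epsilon$; the complex structure of $Y$ is still tamed on a neighborhood of $K$. Let $X$ be their symplectic sum with $T^{2} \times S^{2}$, in which the twelve tori are identified with twelve fibers by the coordinates $(t,\theta)$ and the product framings. Then $X$ contains a symplectic product $T^{2} \times S'$, where $S'$ is a planar surface with twelve ends, and each of our surfaces ends with cylinders over paths in the ends of $S'$. Place $S$ inside $S'$, and prolong these paths by disjoint arcs to the appropriate vertical side of $S$, so that they continue as orbits of $V_{0}$. The prolonged surfaces are symplectic, since $\omega$ restricts to $\epsilon\, dt \wedge d\theta$ on the cylinder over any path. This prolongation is the circle sum of \cite{V}: it adds one copy of the Lagrangian torus for each unit of time.

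It remains to define $J_{0}$. We take $J_{V_{0}}$ near $W$, the structure of $Y$ near $K$, and a product structure near the node of the cross. Identify the prolonged surfaces with their models, compatibly with these choices and with (3). The normal coordinates prescribed at the ends of each surface extend over it, since they all define the product framing (in $Z_{1}$) or the framing that extends over the disc $\{v=0\}$ (in $Y$). At a point of a symplectic surface with a given complex structure, the choices of a complementary plane, and of a complex structure on it, for which the direct sum is tamed form a contractible set. So the identifications extend to neighborhoods of the blocks in such a way that the model complex structures are tamed. Extend them to a tamed structure on the rest of $X$.
\end{proof}

We say that $V$ is \emph{admissible} if $V=V_{0}$ near $\partial W$ and $J_{V}$ is tamed by $\omega$. In this case $J_{V}$ will also denote the extension to $X$ by $J_{0}$. The twelve orbits that start at the entrances or end at the exits are the \emph{main orbits}.

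\section{Some pseudoholomorphic cylinders in $T^{2} \times S$} \label{cyl}

In this section $V$ and its perturbations are independent of $\theta$. We fix an integer $r \geq 1$, and measure perturbations in the $C^{r}$ norm.

A \emph{trap} is a rectangle in $S$, with sides parallel to the axes, on which $V = \varphi(x)$, where $\varphi$ vanishes on an interior interval $[a,b]$, $a<b$, and is positive elsewhere. An orbit \emph{enters} the trap if it crosses the interior of its left side, and \emph{leaves} it if it crosses the interior of its right side. No orbit does both.

We will often use the following operation. Let $I$ be a compact interval in the interior of the vertical side, containing in its interior the heights of the finitely many orbits of interest. Let $\Xi$ be any vector field on $[a,b] \times I$ that equals $1$ near the boundary. Add $\alpha\chi$ to $V$, where $\alpha>0$ and $\chi \geq 0$ is a cutoff function equal to $1$ near $[a,b] \times I$; then replace the field by $\alpha\Xi$ on $[a,b] \times I$. We call this \emph{inserting} $\Xi$ in the trap. It is a perturbation of size $O(\alpha)$.

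\begin{pr} \label{wire}
Let $\gamma_{1},...,\gamma_{k}$ be distinct orbits entering a trap, and let $\gamma'_{1},...,\gamma'_{k}$ be distinct orbits leaving it. After an arbitrarily small perturbation supported in the trap, each $\gamma_{i}$ continues as $\gamma'_{i}$.
\end{pr}

\begin{proof}
Small time-dependent perturbations near the two sides make the heights $y_{i}$ of the $\gamma_{i}$ distinct, and likewise the heights $y'_{i}$ of the $\gamma'_{i}$.

Suppose first that the $y_{i}$ and the $y'_{i}$ are in the same order. Join them by disjoint graphs over the $x$-axis that are horizontal outside $[a,b]$. Choose vector fields $\Xi_{i}$ with disjoint supports, where $\Xi_{i}$ is tangent to the $i$-th graph, never points to the left, and does not vanish on the graph over $[a,b]$. The field $V + \sum \epsilon_{i}\Xi_{i}$ crosses the trap along the $i$-th graph in a time that depends continuously on $\epsilon_{i}>0$, and tends to infinity as $\epsilon_{i} \to 0$. So there are arbitrarily small $\epsilon_{i}$ for which this time has the required value mod $1$.

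In general, insert a horizontal field with two consecutive traps. Between them choose $k$ distinct orbits $\delta_{i}$ on a single horizontal line. By the first case, for small $\eta>0$ we can join $\gamma_{i}$ to the vertical translate of $\delta_{i}$ by $\eta y_{i}$, and join the translate by $\eta y'_{i}$ to $\gamma'_{i}$. The two translates are joined by a perturbation of size $O(\eta)$, supported in fixed disjoint neighborhoods in $M$ of short segments of the $\delta_{i}$.
\end{proof}

A \emph{standard tube} is an embedded family of orbit segments, indexed by a point $u$ of a disc, such that $w$ depends holomorphically on $u$. Over it $(t+i\theta,u)$ are holomorphic coordinates for $J_{V}$. Along an orbit we regard $t$ as a real variable.

A \emph{gate} is a rectangle, say centered at $0$, on which $V$ is independent of $t$, equals $\alpha w^{2}$ near $0$, and is positive on the rest of the horizontal axis. Near $0$ the coordinate $\xi = -1/(\alpha w)$ satisfies $\dot{\xi} = 1$. Given a real constant $c$ and a large $t_{0}$, the formula $\xi = t+c+u$, $|u|<1/4$, defines two standard tubes: the \emph{incoming} tube for $t \geq t_{0}-1$, and the \emph{outgoing} tube for $t \leq 1-t_{0}$. We use gates to make cylinders long without changing anything else.

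\begin{pr} \label{gate}
For all large integers $T$ there is a perturbation, supported in the gate and tending to $0$ as $T \to \infty$, which has a standard tube $\{t_{0}-1 \leq t \leq T-t_{0}+1, |u|<1/4\}$ with the following properties.
\bn
\item For $t \leq t_{0}+1$ it agrees with the incoming tube.
\item For $t \geq T-t_{0}-1$ it agrees with the outgoing tube at time $t-T$.
\en
\end{pr}

\begin{proof}
Choose a function $\chi$ on $M$ that equals $1$ near the circle $w=0$ and is supported close to it. We require that, on the tubes enlarged to radius $1/3$, it depend only on $t$ and vanish for $|t| \leq t_{0}+2$. Add $\chi\pi^{2}/(\alpha T^{2})$ to $V$. Where $\chi=1$ the equation becomes $\dot{\xi} = 1+(\pi\xi/T)^{2}$, with $T$-periodic solutions
\[ \xi = \frac{T}{\pi}\tan\frac{\pi(t+u')}{T}. \]
For bounded $t$ and $u'$ these equal $t+u'+O(T^{-2})$. On $[0,T]$ they stay in the region $\chi=1$ except when $t$ is within a bounded distance of the endpoints. Hence the orbit with incoming coordinate $u$ has, at time $T-t_{0}-2$, outgoing coordinate $u+O(T^{-2})$, and it depends holomorphically on $u$ throughout. We remove the error during the next unit of time, by a perturbation of size $O(T^{-2})$ that is holomorphic on the tube.
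\end{proof}

We refer to this perturbation as \emph{opening the gate with delay $T$}.

We now consider thin cylinders that wind around an orbit. Fix $\nu>0$. If $U(t,\zeta)$ satisfies
\begin{equation} \label{cab} U_{t} = 2\nu\bar{\zeta}\, U_{\bar{\zeta}} + V(t,U), \end{equation}
then $w = U(t,\sigma e^{-\nu(t+i\theta)})$ solves (\ref{cr}) for every constant $\sigma$. A \emph{formal cable} of frequency $\nu$ along an orbit $\gamma$ is a polynomial
\[ U = \gamma(t) + \sum_{1 \leq p+q \leq r} U_{pq}(t)\zeta^{p}\bar{\zeta}^{q} \]
that satisfies (\ref{cab}) up to $O(|\zeta|^{r+1})$. Explicitly,
\begin{equation} \label{ode} \dot{U}_{pq} = (2q\nu + V_{w})U_{pq} + V_{\bar{w}}\overline{U_{qp}} + \cdots, \end{equation}
where the dots stand for a polynomial in the coefficients of lower degree and their conjugates. The system is triangular, so a formal cable extends uniquely in both directions along its orbit. The substitution $\zeta \mapsto \Lambda\zeta$, with $\Lambda \in \C^{*}$, preserves formal cables. The \emph{holomorphic part} of $U$ consists of $\gamma$ and the terms with $q=0$, and $U$ is \emph{nondegenerate} if $|U_{10}|>|U_{01}|$.

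If $(a,b) = (U_{j0},\overline{U_{0j}})$ solves the homogeneous part of (\ref{ode}), then
\begin{equation} \label{cone} \frac{d}{dt}(|a|^{2}-|b|^{2}) = 2\,\mathrm{Re}\,V_{w}\,(|a|^{2}-|b|^{2}) - 4j\nu|b|^{2}. \end{equation}
So the inequality $|a|>|b|$, and in particular nondegeneracy, is preserved \emph{backwards} in time. In the coordinate $u$ of a standard tube the formal cables are the polynomials $\sum c_{pq}e^{2q\nu t}\zeta^{p}\bar{\zeta}^{q}$, and these solve (\ref{cab}) exactly.

Let $U(t,\cdot)$ be any smooth family of local diffeomorphisms at $\zeta=0$, centered on an embedded arc in $M$, and let $E(t,\zeta)$ be its error in (\ref{cab}). We can make $U$ an exact solution near $\zeta=0$ by expressing $E$ as a function of $(t,w)$, cutting it off, and adding it to $V$. We will use this in two ways.
\begin{itemize}
\item[(A)] Two formal cables that are close to a fixed nondegenerate one, on a fixed short time interval, can be joined there by a small perturbation. Indeed, interpolate between them and apply the above to the $r$-jet of the error, with a fixed cutoff.
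\item[(B)] A nondegenerate formal cable along a compact embedded orbit segment becomes the $r$-jet of an exact solution, defined for small $|\zeta|$, after an arbitrarily small perturbation supported arbitrarily close to the segment. Indeed $E = O(|\zeta|^{r+1})$, so cutting it off at distance $\rho$ from the orbit has $C^{r}$ norm $O(\rho)$. If exact solutions with the given jets are prescribed near the endpoints, they can be kept, and no perturbation is needed there.
\end{itemize}

The next proposition is the main tool of the construction. It says that the shape of a cable can be changed at will inside a trap.

\begin{pr} \label{shape}
Let $\gamma^{-}(t)$, $t \geq t_{-}$, be an orbit that starts outside a trap and enters it, and let $\psi(\zeta)$ be a holomorphic $r$-jet with $\psi(0) = \gamma^{-}(t_{-})$ and $\psi'(0) \neq 0$. Let $U^{+}$ be a nondegenerate formal cable along an orbit $\gamma^{+}$ that leaves the trap. Given $\delta>0$, for all large integers $T$ there are a perturbation of norm less than $\delta$, supported in the trap, and a nondegenerate formal cable $U$ such that:
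\bn
\item the holomorphic part of $U(t_{-})$ is $\psi$;
\item after the trap, $U(t) = U^{+}(t-T)$.
\en
\end{pr}

\begin{proof}
We lead the orbit past two saddles. The first expands area and the second contracts it, and this makes both given cables look linear from the region in between.

Choose a field $\Xi$ to be inserted, with two zeros $o_{1},o_{2}$ near which it is linear: in centered coordinates it is $-x+2iy$ at $o_{1}$ and $x-2iy$ at $o_{2}$. We arrange that the line of $\gamma^{-}$ continue as a trajectory tending to $o_{1}$, that a vertical segment be a trajectory from $o_{1}$ to $o_{2}$, and that the line of $\gamma^{+}$ come from $o_{2}$. Let $\chi_{1},\chi_{2} \geq 0$ be bump functions with small disjoint supports, centered on the segment and away from the linear regions. Measuring $x$ from the segment, for $c \in \C^{r}$ put
\[ \Xi_{c} = \Xi + \chi_{1}c_{1}x + \chi_{2}\sum_{j=2}^{r}c_{j}x^{j}. \]
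We will insert $\Xi_{c}$, with $c$ in a compact set independent of $\alpha$.

\emph{The saddles.} Near $o_{1}$ we have $V = \alpha(w-3\bar{w})/2$, and (\ref{ode}) is linear with constant coefficients. On the pair $(U_{pq},\overline{U_{qp}})$ its eigenvalues are
\[ \alpha/2 + (p+q)\nu \pm \sqrt{(p-q)^{2}\nu^{2} + 9\alpha^{2}/4}. \]
For small $\alpha$, in each degree $j=1,...,r$ there is one \emph{slow} eigenvalue $\alpha/2+O(\alpha^{2})$. Its eigenvectors are $e_{j}(a) = a\zeta^{j} + \kappa_{j}\bar{a}\bar{\zeta}^{j}$, with $a \in \C$ and $\kappa_{j} = O(\alpha)$. All other eigenvalues in positive degree are larger than $\nu$, and we call them \emph{fast}. The same holds at $o_{2}$, with $-\alpha/2$ in place of $\alpha/2$. Let $\beta>0$ and $-\beta'<0$ be the slow eigenvalues of degree $1$ at $o_{1}$ and $o_{2}$. For small $\alpha$:
\begin{itemize}
\item[(i)] at $o_{1}$, the slow eigenvalue of degree $j \geq 2$ is smaller than $j\beta$, and the fast eigenvalues are larger than $r\beta$;
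\item[(ii)] at $o_{2}$, every eigenvalue of degree $j \geq 1$, except the slow one of degree $1$, is larger than $-j\beta'$.
\end{itemize}

\emph{The middle segment.} Let $\gamma^{0}(s)$, $0 \leq s \leq s_{1}$, be a piece of the vertical trajectory of $\Xi$ that joins the two linear regions. Let $U^{0}$ be the formal cable of $\alpha\Xi_{c}$ along it with final value $\gamma^{0}(s_{1})+e_{1}(1)$. We claim that for small $\alpha$ and every $\varepsilon$ with $|\varepsilon|=1$ there is $c$, in a fixed compact set, for which the slow part of the initial value of $U^{0}$ is $e_{1}(\varepsilon)$.

In the time $s=\alpha t$, the only large term in (\ref{ode}) is $2q\nu U_{pq}/\alpha$, and backwards in time it is a damping term. By Gronwall's inequality and induction on the degree, the coefficients of $U^{0}$ are bounded independently of $\alpha$. It follows that those with $q \geq 1$ are $O(\alpha)$. Therefore, as $\alpha \to 0$, $U^{0}-\gamma^{0}$ converges, locally uniformly in $c$, to the holomorphic jet $\Theta = \sum \Theta_{j}(s)\zeta^{j}$ defined by
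\[ \frac{d\Theta}{ds} = \sum_{j \geq 1}\frac{1}{j!}\,\partial_{w}^{j}\Xi_{c}(\gamma^{0}(s))\,\Theta^{j}, \qquad \Theta(s_{1}) = \zeta. \]
Now $\Theta_{1}(0)$ is a nonzero constant times $\exp(-\frac{c_{1}}{2}\int\chi_{1}\,ds)$. For $j \geq 2$ the coefficient $\Theta_{j}(0)$ depends only on $c_{1},...,c_{j}$, and it is affine in $c_{j}$ with slope
\[ -2^{-j}\,\Theta_{1}(0)\int\chi_{2}\,\Theta_{1}^{j-1}\,ds. \]
On the support of $\chi_{2}$ the logarithmic derivative of $\Theta_{1}$ does not depend on $c$, so these slopes never vanish if that support is small. Hence $c \mapsto (\Theta_{1}(0),...,\Theta_{r}(0))$ is a local diffeomorphism onto $\C^{*} \times \C^{r-1}$. By Brouwer's theorem, every continuous map that is close enough to it on a suitable compact set takes all the values $(\varepsilon,0,...,0)$. This proves the claim. We fix $\alpha$ so that, in addition, the insertion has norm less than $\delta/2$.

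\emph{The two ends.} There is a formal cable $U^{-}$ along $\gamma^{-}$ that satisfies (1) and has no fast part near $o_{1}$. To see this, choose its slow components one degree at a time. By (\ref{cone}), the coefficient $U^{-}_{j0}(t_{-})$ is a nonconstant complex affine function of the slow component of degree $j$, so it can be prescribed. The degree $1$ part of $U^{-}$ near $o_{1}$ is $e_{1}(a^{-}e^{\beta t})$ with $a^{-} \neq 0$; in particular $U^{-}$ is nondegenerate. At the other end, continue $U^{+}$ backwards to $o_{2}$, where its slow component of degree $1$ is $e_{1}(a^{+}e^{-\beta' t})$. We have $a^{+} \neq 0$, because $U^{+}$ stays nondegenerate while the fast eigenvectors of degree $1$ have $|U_{10}|<|U_{01}|$. Neither $U^{-}$ nor $U^{+}$ depends on $c$. We take for $\varepsilon$ the phase of $a^{-}/a^{+}$, and choose $c$ by the claim.

\emph{Gluing.} Given $T$, the equations
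\[ t_{2} = t_{1}+s_{1}/\alpha, \qquad \varepsilon\Lambda = a^{-}e^{\beta t_{1}}, \qquad \Lambda = a^{+}e^{\beta'(T-t_{2})} \]
determine $t_{1},t_{2} \in \R$ and $\Lambda \in \C^{*}$. Both $t_{1}$ and $T-t_{2}$ tend to infinity with $T$. We use $U^{-}(t)$ for $t \leq t_{1}$, the cable $U^{0}$ evaluated at $\Lambda\zeta$ on $[t_{1},t_{2}]$, and $U^{+}(t-T)$ for $t \geq t_{2}$, with two corrections written in centered coordinates. In the linear region of $o_{1}$ we add the solution whose value at $t_{1}$ is the constant term plus the fast part of the middle cable. In the linear region of $o_{2}$ we add the continuation of the orbit $\gamma^{0}$.

The result has four jumps. The jumps where the orbit enters the first linear region and where it exits the second tend to $0$ as $T \to \infty$; for the fast part this follows from (i). The jumps at $t_{1}$ and $t_{2}$ tend to $0$ after the substitution $\zeta \mapsto \zeta/\Lambda$, since by (i) and (ii)
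\[ U^{-}(t_{1},\zeta/\Lambda) \to o_{1}+e_{1}(\varepsilon), \qquad U^{+}(t_{2}-T,\zeta/\Lambda) \to o_{2}+e_{1}(1). \]
So, up to this substitution and a translation of time, each jump is a small change of a fixed nondegenerate cable, at a fixed point where the autonomous field $\alpha\Xi_{c}$ does not vanish. By (A) we remove the jumps by perturbations that tend to $0$ and whose supports meet the orbit nowhere else. The resulting cable is nondegenerate because its final value is.
\end{proof}

\section{Some pseudoholomorphic spheres and discs in $X$} \label{sph}

In this section $V$ is admissible, and independent of $\theta$ near the main cylinders and over the gates involved. The normal Euler number of a surface whose ends are transverse to the fibers $S$ is taken with respect to the framing given by a nonvanishing, $\theta$-independent vector field tangent to $S$. We start with the spheres.

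\begin{pr} \label{sphere}
Let $m \geq 4$ be even. Suppose that the six main orbits of the cross end as the central orbits $u=0$ of the incoming tubes of six gates. Then, arbitrarily close to the union of the cross and its main cylinders, there is an embedded $J_{V}$-holomorphic punctured sphere $F$ with the following properties.
\bn
\item $F \cap W$ consists of the ends of $F$. They are transverse to the fibers $S$ and disjoint from the main cylinders.
\item In the incoming tubes there are $m$ \emph{ramified} ends $u = \psi_{i}(e^{-(t+i\theta)/m})$, with $\psi_{i}'(0) \neq 0$, and an even number, depending only on $m$, of \emph{simple} ends $u = \psi_{i}(e^{-(t+i\theta)})$. The $\psi_{i}$ are holomorphic at $0$, and the limit orbits $u=\psi_{i}(0)$ are distinct and are not main orbits.
\item The normal Euler number of $F$ is $2$.
\en
\end{pr}

\begin{proof}
Let $n = m(m-1)/2+1$. Cover $\{1,...,n\}$ by a chain of $m/2$ intervals of $m$ elements, in which consecutive intervals share one element. Let $\pi_{1}$ and $\pi_{2}$ be the products of the $m$-cycles on the odd and on the even intervals. They generate a transitive group. By Riemann's existence theorem, $(\pi_{1},\pi_{2},\pi_{2}^{-1},\pi_{1}^{-1})$ is the monodromy of a connected cover $R$ of $\P^{1}$ branched over $z_{1},...,z_{4}$. Over these points it has $m$ ramification points of order $m$, and $4n-m^{2}$ unramified points. As $m(m-1) = 2n-2$, its domain is a sphere. Fix $\xi_{0}$ with $R(\xi_{0})=z_{0}$.

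Continue the coordinates $(z,v)$ of the cross along its six main cylinders, keeping the identifications $\sim$ and making the normal coordinate constant on orbits. This embeds in $X$ a neighborhood of $(\P^{1} \times \{0\}) \cup (\{z_{0}\} \times \P^{1})$, minus the six lines $z=z_{j}$ and $v=v_{j}$. The pullback of $J_{V}$ preserves the two factors of the tangent bundle. It has the form $i \oplus j(z,v)$ near the first sphere and $j'(z,v) \oplus i$ near the second. In an incoming tube $u$ is a function of the normal coordinate alone, so the pullback extends smoothly over the six lines.

This structure lifts through $R \times \mathrm{id}$ to a neighborhood of $(\P^{1} \times \{0\}) \cup (\{\xi_{0}\} \times \P^{1})$: near the first sphere the lift is $i \oplus j(R(\xi),v)$, and near the second $R$ is unramified. Shrink the neighborhood, and extend the lift to a structure $\tilde{J}$ on $\P^{1} \times \P^{1}$ that preserves the two factors. Then $\tilde{J}$ is tamed by the standard form, and all horizontal and vertical spheres are $\tilde{J}$-holomorphic.

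By Gromov's theorem (\cite{Gr}, see also \cite{MS}) any three points lie on a possibly reducible rational $\tilde{J}$-curve in the class of the diagonal. Take the points $(\xi_{0},\infty)$, $(\xi_{1},0)$, $(\xi_{2},\epsilon)$, where the $\xi_{j}$ are distinct, $R(\xi_{1})$ is interior to $\Pi$ and $\epsilon \neq 0$. By positivity of intersections, a reducible curve is the union of a horizontal and a vertical sphere, and so cannot contain the three points. Our curve is therefore irreducible, and it is the graph of a diffeomorphism $\xi \mapsto v$. By Gromov compactness it converges to $(\P^{1} \times \{0\}) \cup (\{\xi_{0}\} \times \P^{1})$ as $\epsilon \to 0$.

Its image $\bar{F}$ under $R \times \mathrm{id}$ is the graph of a map $v \mapsto z$ of degree $n$, so it is embedded and has square $2n$. For small $\epsilon$, let $F \subset X$ be $\bar{F}$ minus the six lines. It has $m$ ramified ends and $4n-m^{2}+2$ simple ends. Properties (1) and (2) follow because $\xi \mapsto v$ is a diffeomorphism that takes the values $0$ and $\infty$ at $\xi_{1}$ and $\xi_{0}$. Finally, at a ramified end $\bar{F}$ has the form $(\zeta^{m},\psi_{i}(\zeta))$, so the normal component of $\partial_{u}$ has a zero of index $m-1$ at the puncture. The Euler number of $F$ is then $2n-m(m-1) = 2$.
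\end{proof}

We now turn to the discs. Here the automorphism $f$ is needed, because the discs have to stay in a prescribed neighborhood of the main cylinder of the cap without meeting it.

\begin{pr} \label{discs}
Suppose that the main orbit of the cap begins as the central orbit of the outgoing tube of a gate. Then, arbitrarily close to the union of the cap and its main cylinder, there is a smooth family of embedded $J_{V}$-holomorphic discs $D_{a}$, for small $a \in \C$, with the following properties.
\bn
\item $D_{a} \cap W$ is a graph over the main cylinder and is disjoint from it. The boundary of $D_{a}$ lies in the outgoing tube at $t=-t_{0}$.
\item Near the boundary $D_{a}$ is given by $u = ae^{-(t+i\theta)} + g_{a}(e^{t+i\theta})$. Here $g_{a}$ is holomorphic on the closed disc of radius $e^{-t_{0}}$, depends smoothly on $a$, has no zeros, and is as small as we wish.
\item The normal Euler number of $D_{a}$ is $-1$.
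\en
\end{pr}

\begin{proof}
We first make a general observation. Let an embedded pseudoholomorphic sphere of square $-1$ contain, in a holomorphic chart, a graph $v=g(z)$, $|z| \leq 1$. Let $\phi$ be a small bounded holomorphic function on $|z|>1/3$, and let $\chi(z)$ be $0$ for $|z| \leq 0.4$ and $1$ for $|z| \geq 0.5$. Change the almost complex structure near the sphere, over $0.4 \leq |z| \leq 0.5$, so that $(z,v-\chi\phi)$ is a holomorphic chart. A sphere of square $-1$ is regular and has index $0$ \cite{HLS}, so it persists, and over the unit disc it becomes the graph of $\chi\phi+H(\phi)$. Here $H(\phi)$ is holomorphic and depends smoothly on $\phi$, with $H(0)=g$. Thus, for the \emph{original} structure, the graph of $\phi+H(\phi)$ over $1/2 \leq |z| \leq 1$ extends to a holomorphic disc close to the rest of the sphere.

As in the previous proof, continue the coordinates $(z,v)$ of the cap along its main cylinder. We get a smooth almost complex structure $J'$ on a neighborhood of $K \cup \{v=0,|z| \leq 1\}$ in $Y$, which corresponds to $J_{V}$ away from $z=0$. A graph $v(z)$ is $J'$-holomorphic when
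\begin{equation} \label{bel} v_{\bar{z}} = B(z,v)\,\overline{v_{z}}, \end{equation}
where $B$ is smooth, vanishes for $|z| \geq \rho_{0}$, and $|B| \leq B_{0}<1$. Let ${\mathcal C}$ and ${\mathcal S} = \partial_{z}{\mathcal C}$ be the Cauchy and Beurling transforms, and choose $p>2$ with $B_{0}\|{\mathcal S}\|_{L^{p}}<1$ (see \cite[Chapter 4]{AIM}). For $\eta \in L^{p}$ supported in $|z| \leq \rho_{0}$, the function ${\mathcal C}\eta$ is bounded by a multiple of $\|\eta\|/(1+|z|)$ and is holomorphic for $|z|>\rho_{0}$. Let $H$ be the operator associated with the curve $D$ of Proposition \ref{mcm}, and for large $k$ put
\[ \phi(z) = \lambda^{k}\,{\mathcal C}\eta(\mu^{k}z), \qquad {\mathcal P}_{k}\eta(z) = \lambda^{-k}H(\phi)(\mu^{-k}z), \qquad v = {\mathcal C}\eta+{\mathcal P}_{k}\eta. \]
On $|z|>1/3$ we have $\phi = O((\lambda/\mu)^{k}\|\eta\|)$. So ${\mathcal P}_{k}$ is defined on the unit ball of $L^{p}$, and it has Lipschitz constant $O(\mu^{-k})$ as a map to $C^{1}(|z| \leq \mu)$. Also ${\mathcal P}_{k}0 = \lambda^{-k}g(\mu^{-k}z)$. Equation (\ref{bel}) becomes
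\[ \eta = B(z,v)\,\overline{{\mathcal S}\eta+({\mathcal P}_{k}\eta)'}. \]
On a small ball independent of $k$ the right hand side is a uniform contraction for large $k$, and its value at $0$ is $O((\lambda\mu)^{-k})$. Hence there is a solution with $\|\eta\| = O((\lambda\mu)^{-k})$. The corresponding $v$ is smooth by elliptic regularity, and on $|z| \leq \mu$
\begin{equation} \label{near} v = \lambda^{-k}(g(0)+O(\mu^{-k})). \end{equation}

The graph of $\phi+H(\phi)$ over the whole unit disc is uniformly close to that of $g$. Together with its extension it forms an embedded sphere homologous to $D$. Let $D'$ be the image of this sphere under $f^{k}$. The part $|z| \leq \mu^{1-k}$ of the graph is mapped to the graph of $v$ over $|z| \leq \mu$. Each point of the graph with $|z| \geq \mu^{-k}$ reaches $\{1 \leq |z| \leq \mu, |v| \leq 1\}$ within $k$ steps. So by Proposition \ref{mcm}(3) the rest of $D'$ lies in $K$. Therefore $D'$ is an embedded $J'$-holomorphic sphere of square $-1$. By (\ref{near}), over $|z| \leq 1$ it is as close to $\{v=0\}$ as we wish, and disjoint from it.

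Finally, apply the initial observation to $D'$, in the holomorphic chart $(e^{t+t_{0}+i\theta},u)$ given by the outgoing tube, with $\phi = ae^{-(t+i\theta)}$. This produces the discs $D_{a}$.
\end{proof}

\section{The inductive construction and connected curves} \label{ind}

Let $V$ be admissible and let $\Gamma \subset X$ be compact. We say that the pair $(V,\Gamma)$ is \emph{ready} if there is a trap $Q$ with the following properties.
\bn
\item The seven main orbits that start at the entrances enter $Q$, and the five that end at the exits leave $Q$.
\item The union of $T^{2} \times Q$ and the main cylinders has a neighborhood in $W$ that misses $\Gamma$ and on which $V$ is independent of $\theta$.
\en
The pair $(V_{0},\emptyset)$ is ready. In the inductive step $\Gamma$ is the union of the curves already built. We add one more curve, and keep the main orbits free for later use.

\begin{lm} \label{step}
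Let $(V,\Gamma)$ be ready, let $m=2^{d} \geq 4$, $r \geq 1$ and $\delta>0$. Then there are an admissible $V'$ and a surface $C \subset X$ satisfying the following conditions.
\bn
\item $\|V'-V\|_{C^{r}}<\delta$, and $V'=V$ near $\Gamma$.
\item $C$ is closed, connected, embedded and $J_{V'}$-holomorphic, and $C^{2}=2-m$.
\item The pair $(V',\Gamma \cup C)$ is ready.
\en
\end{lm}

\begin{proof}
We will make finitely many perturbations, each as small as we wish. All are supported away from $\partial W$, in the neighborhood given by the definition of ready. So $V'$ will be admissible and (1) will hold.

\emph{Step 1: the pieces.} Choose $m-1$ parallel copies $\{v = \mbox{const}\}$ of the pants, and one parallel copy of the annulus for every two simple ends in Proposition \ref{sphere}. We take the constants small, distinct and nonzero. The boundary circles of these copies determine orbits close to the main ones, which enter or leave $Q$.

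Insert in $Q$ a field with four traps $Q_{1},...,Q_{4}$, from left to right, which have the same vertical side and cross the lines of all these orbits. Place six gates between $Q_{1}$ and $Q_{2}$, then $m+1$ small traps between $Q_{2}$ and $Q_{3}$, and one last gate between $Q_{3}$ and $Q_{4}$. Each of these lies in its own horizontal strip. In each of the three gaps we also leave a free strip, which orbits cross horizontally.

Apply Proposition \ref{wire} in $Q_{1}$ to lead the six main orbits of the cross along the axes of the six gates, and the other entering orbits through the free strip. Symmetrically, apply it in $Q_{4}$ so that the main orbit of the cap comes from the axis of the last gate, and the other leaving orbits come from the free strip. Now Propositions \ref{sphere} and \ref{discs} give a sphere $F$ and discs $D_{a}$. We take them so close to the main cylinders that they miss the other orbits under consideration. Put $u_{*} = g_{0}(0) \neq 0$.

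\emph{Step 2: the connections.} The gates will be opened at the end. Until then, in each gate we regard the incoming and the outgoing orbit with the same small value of $u$ as one orbit. Apply Proposition \ref{wire} in $Q_{2}$ and $Q_{3}$ to obtain the following.
\begin{itemize}
\item The twelve main orbits enter or leave one of the small traps, which we call $Q'$.
\item The limit orbits of the simple ends of $F$ go to the boundary circles of the copies of the annulus.
\item The copies of the pants are joined into a complete binary tree of depth $d$: the orbit from the outer circle of each copy goes to an inner circle of its parent. The orbit from the root goes to the orbit $u=u_{*}$ of the last gate.
\item Each of the other $m$ small traps is entered by the limit orbit of one ramified end of $F$, and is left by the orbit that goes to one of the $m$ remaining inner circles.
\end{itemize}

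Let $L$ be the union of the copies of the pants and of the cylinders attached to them. We give level $0$ to the $m$ cylinders at the leaves of the tree, and increase the level by $1$ at each pair of pants, so that the root cylinder has level $d$. There is a holomorphic function $h\colon L \to \C^{*}$ which is a multiple of $e^{-2^{l}(t+i\theta)}$ on each cylinder of level $l$, and a multiple of $(z^{2}-1)^{-2^{l}}$ on each pair of pants whose inner circles have level $l$. We normalize it by $h = e^{-m(t+i\theta)}$ in the incoming tube of the last gate.

\emph{Step 3: the cover of the tree.} We will embed the unbranched cover $\zeta^{m} = \sigma^{m}h$ of $L$, for small $\sigma>0$. On a cylinder of level $l$ this requires a cable of frequency $2^{l}/m$.

Start from the cable $u = u_{*}+\zeta$ in the incoming tube of the last gate, and continue it backwards as a formal cable. Near the outer circle of a pair of pants, where the coordinate $v$ defines a standard tube, it has the form
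\begin{equation} \label{pants} v = \sum c_{pq}\,|h|^{-2q/m}\zeta^{p}\bar{\zeta}^{q}. \end{equation}
We use the same formula over the whole pair of pants. On the cover it equals $\sum c_{pq}\sigma^{2q}\zeta^{p-q}$, which is holomorphic. It stays nondegenerate, because $|h|$ is smallest on the outer circle. At the two inner circles it defines formal cables, which we continue backwards in turn. In this way we get nondegenerate formal cables $U^{+}_{i}$ on the $m$ cylinders of level $0$. Write $h = h_{i}e^{-(t+i\theta)}$ on the $i$-th of them, and put $\tilde{\psi}_{i}(\zeta) = \psi_{i}(h_{i}^{-1/m}\zeta)$, where $\psi_{i}$ describes the corresponding ramified end of $F$.

Apply Proposition \ref{shape} in the $m$ small traps, with the same integer $T$. We prescribe the cable $U^{+}_{i}$ after the trap, and the holomorphic part $u = \tilde{\psi}_{i}(\zeta)$, to order $r$, at time $-t_{0}$ in the outgoing tube of the gate. (The change from $u$ to $w$ is holomorphic, so it respects holomorphic parts.) The function $h$ extends to that tube as $h_{i}e^{T}e^{-(t+i\theta)}$. There the formal cable is the $r$-jet of an exact solution
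\begin{equation} \label{tail} u = \tilde{\psi}_{i}(\zeta) + \sum_{q \geq 1} c_{pq}\,|h|^{-2q/m}\zeta^{p}\bar{\zeta}^{q}. \end{equation}
By (B) we make all the cables exact, keeping (\ref{pants}), (\ref{tail}) and $u_{*}+\zeta$ near the endpoints. These perturbations miss $F$, the discs and the other orbits.

We now cut $L$ at the gates, at times $-t_{0}$ and $t_{0}$. For all small $\sigma$ the cover $\zeta^{m} = \sigma^{m}h$ is realized as a compact holomorphic curve $L_{\sigma}$, arbitrarily close to $L$. By nondegeneracy its $m$ sheets are distinct over every point of $L$, so $L_{\sigma}$ is embedded.

\emph{Step 4: attaching the sphere.} Open the first six gates with a large delay $T_{1}$, and put $\sigma = e^{-(T+T_{1})/m}$. In the time of the opened tube we then have $\zeta = h_{i}^{1/m}e^{-(t+i\theta)/m}$. So (\ref{tail}) continues $L_{\sigma}$ over $t_{0} \leq t \leq T_{1}-t_{0}$ as the holomorphic annulus
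\[ u = \psi_{i}(e^{-(t+i\theta)/m}) + \sum_{q \geq 1}c_{pq}\,\sigma^{2q}\zeta^{p-q}. \]
We also continue the simple ends of $F$ through the opened tubes.

For large $T_{1}$ all these annuli are embedded, pairwise disjoint, and disjoint from the main cylinders. Indeed, the factors $|h|^{-2q/m}$ in (\ref{tail}) decrease as $t$ decreases. So at each time (\ref{tail}) is an injective function of $\zeta$, with values close to $\psi_{i}(0)$, on a disc independent of $t$ and $T_{1}$. As the limit orbits are distinct and are not main orbits, this proves the assertion for $t$ larger than a constant. For bounded $t$ the annuli differ by $O(\sigma^{2})$ from the ends of $F$, which have the required properties.

On $[t_{0},t_{0}+1]$ interpolate between each ramified end of $F$ and its annulus. On $[T_{1}-t_{0}-1,T_{1}-t_{0}]$ interpolate between each simple end and the cylinder over its limit orbit. As $T_{1} \to \infty$, the interpolating annuli converge smoothly to fixed embedded holomorphic annuli, transverse to the fibers $S$ and at a positive distance from the other sheets and from the main cylinders. Their error in (\ref{cr}) tends to $0$. We extend it with a fixed cutoff and add it to $V$, which makes them holomorphic. This perturbation depends on $\theta$, but it vanishes near the main cylinders. We now fix $T_{1}$, so large that also $\sigma < \frac12\min|g_{0}|$.

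\emph{Step 5: attaching the discs.} In the incoming tube of the last gate $L_{\sigma}$ consists of the $m$ strands $u = u_{*}+\varepsilon\sigma e^{-(t+i\theta)}$, with $\varepsilon^{m}=1$. Open this gate with a large delay $T_{2}$, and take the $m$ discs $D_{a}$ with $a = \varepsilon\sigma e^{-T_{2}}$. They continue through the opened tube as
\[ u = \varepsilon\sigma e^{-(t+i\theta)} + g_{a}(e^{t-T_{2}+i\theta}), \]
and they miss $u=0$. On $[t_{0},t_{0}+1]$ they converge to the strands as $T_{2} \to \infty$, and we join them to the strands as in Step 4.

These discs are pairwise disjoint. In fact any two of them, continued up to $t=t_{0}$, are sections of the normal bundle of the sphere $D'$ of Proposition \ref{discs}, over the complement of a small disc centered at $e^{t+i\theta}=0$. Along the boundary of that small disc their difference has winding number $-1$. The normal bundle also has degree $-1$, so their algebraic intersection number is $0$. By positivity of intersections they do not meet.

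\emph{Step 6: the curve.} Let $C$ be the union of $F$ (cut at the gates), of the copies of the annulus with their cylinders, of $L_{\sigma}$ and of the $m$ discs, joined as above. It is closed, embedded, and holomorphic for the final field $V'$. Every component of $L_{\sigma}$ covers $L$, and so reaches a ramified end of $F$; hence $C$ is connected.

To compute $C^{2}$, use the normal vector field induced by $\partial_{x}$ on $C \cap W$, and by the real direction of $v$ over the pants and the annuli. By Proposition \ref{manifold}(3) these agree where they overlap, and they do not vanish. Only $F$ and the discs contribute to the Euler number, and by Propositions \ref{sphere} and \ref{discs} we get $C^{2} = 2-m$. This proves (2). The new main cylinders and $T^{2} \times Q'$ miss $\Gamma \cup C$, and $V'$ is independent of $\theta$ near them, which proves (3).
\end{proof}

To prove Theorem \ref{main}, start from $(V_{0},\emptyset)$ and apply Lemma \ref{step} successively for $d = 2,3,...$, with $r=d$ and $\delta = 2^{-d}\delta_{0}$. The fields converge in $C^{\infty}$ to a field $V_{\infty}$ that agrees with $V_{0}$ to infinite order along $\partial W$. So $J = J_{V_{\infty}}$ is a smooth almost complex structure on $X$, and it is tamed by $\omega$ if $\delta_{0}$ is small. The curve built at each step is not affected by the later perturbations. It is therefore $J$-holomorphic, and its self-intersection is $2-2^{d}$.

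\end{document}
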